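\documentclass[letterpaper, DIV=14]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}
\title{Slow mixing of $p$-spin glasses by planting two wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kouraich and Warzel
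that, for large $p$, single-spin dynamics of the Ising $p$-spin glass needs
exponential time to mix once $\beta>C(\ln p)/p$. The proof adds two
ferromagnetic wells at random positions to the Hamiltonian, which traps the
dynamics but asymptotically leaves the law of the disorder unchanged.
\end{abstract}

\section{Introduction}

\subsection{Main result}

For configurations $\bsig,\btau\in\{-1,1\}^N$, let $d(\bsig,\btau)$ be their
Hamming distance and
$R(\bsig,\btau)\coloneqq N^{-1}\sum_j\sigma_j\tau_j=1-2d(\bsig,\btau)/N$
their overlap. The Ising $p$-spin glass has the Hamiltonian
\begin{equation}\label{eq:pspin}
H(\bsig)\coloneqq-\langle g,s(\bsig)\rangle,\qquad
s(\bsig)\coloneqq N^{-(p-1)/2}
\bigl(\sigma_{j_1}\cdots\sigma_{j_p}\bigr)_{1\le j_1,\dots,j_p\le N},
\end{equation}
where the disorder $g$ is a standard Gaussian vector in $\mathbb{R}^{N^p}$.
Its covariance is
\begin{equation}\label{eq:cov}
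\E[H(\bsig)H(\btau)]=\langle s(\bsig),s(\btau)\rangle=N R(\bsig,\btau)^p .
\end{equation}
By a \emph{single-spin chain} at inverse temperature $\beta$ we mean an
irreducible, aperiodic Markov chain whose stationary distribution is the Gibbs
measure $\pi(\bsig)\propto e^{-\beta H(\bsig)}$ and whose transition matrix
obeys
\begin{equation}\label{eq:walk}
P(\bsig,\btau)=0\qquad\text{if } d(\bsig,\btau)>1 .
\end{equation}
Reversibility is not assumed. The main example is Glauber dynamics, which
resamples a uniformly chosen spin from its conditional law under $\pi$. With
$\dTV$ the total variation distance, the mixing time is
\[
\tmix\coloneqq\min\Bigl\{t \Bigm| \max_{\bsig}\,
\dTV\bigl(P^t(\bsig,\cdot),\pi\bigr)\le\tfrac14\Bigr\}.
\]

We prove the following explicit form of \cite[Theorem~1.1]{KW26}.

\begin{theorem}\label{thm:main}
Fix $p\ge800$. With probability $1-O(N^{-1/4})$ as $N\to\infty$, every
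single-spin chain at every inverse temperature $\beta>12\,(\ln p)/p$ satisfies
\begin{equation}\label{eq:main}
\tmix\ge e^{\beta N/10}.
\end{equation}
In particular, $\lim_{N\to\infty}\PP(\tmix\ge e^{cN})=1$ with $c=(\ln p)/p$.
\end{theorem}

The proof occupies Sections~\ref{sec:det}--\ref{sec:end}. Besides elementary
Gaussian calculations, it uses only Hoeffding's inequality.

\subsection{Discussion}

For large $p$, the static transition of the model lies near
$\beta_c\coloneqq\sqrt{2\ln2}$. Ben Arous and Jagannath \cite{BJ18} derived
slow mixing at low temperature from free energy barriers. Shattering of the
Gibbs measure, which also creates bottlenecks, was established by Gamarnik,
Jagannath and K{\i}z{\i}lda\u{g} \cite{GJK25}, and by El Alaoui \cite{Al26}
down to $\beta=(1+o_p(1))\sqrt{2(\ln p)/p}$. Kouraich and Warzel \cite{KW26}
showed that slow mixing from the worst initial state starts much earlier, on
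the scale $(\ln p)/p$. In the other direction, Glauber dynamics mixes rapidly
for $\beta$ below a constant times $(p^3\ln p)^{-1/2}$ \cite{ABXY24,AJKPV24}.
For $p=2$, Sellke \cite{S25} deduced slow mixing at low temperature from the
existence of gapped states. The expected number of such states for general
$p$ is computed in \cite{MW26}.

\bigskip\noindent
\textbf{Comparison with the earlier proof.}
The argument of \cite{KW26} looks for traps among the configurations with
energy close to $-\beta_cN$. It imports from \cite{GJK25} the second moment
estimate for the number of these configurations, and combines it with the
Paley--Zygmund inequality and a volume bound to find two distant ones. A
Gaussian decomposition and a union bound then control the surroundings of all
of them at once. This requires three parameters to be tuned against each
other.

Here the two traps are inserted by hand. Their positions are known and
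independent of the noise, so there is nothing to count or to condition on, and
only two spheres have to be inspected. The traps have the moderate depth
$N/2$. At this depth the one second moment that we need is an exact Gaussian
integral, and it is estimated in a few lines, without truncation or large
deviation analysis. Even and odd $p$ are treated alike. The closing remark of
\cite{KW26} lowers $C$ asymptotically to $1/(2\beta_c)$. For completeness we
recover this too, in Proposition~\ref{prop:sharp}, which is not needed for
Theorem~\ref{thm:main}.

\begin{rem}
The statement in \cite{KW26} names the rate $c$ before $p$. It has to be read
with $c$ depending on $p$, as it does in the proof given there, because the
order $\beta N$ of the exponent in \eqref{eq:main} cannot be improved. To see
this, let $\pi_-$ and $\pi_+$ be the extreme values of $\pi$. For Glauber
dynamics, $\pi(\bsig)P(\bsig,\btau)\ge\pi_-/(2N)$ whenever $d(\bsig,\btau)=1$.
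Comparing Dirichlet forms and variances with those at $\beta=0$, where the
spectral gap is $1/N$, gives a gap of at least $\pi_-/(N\pi_+)$. The chain is
reversible with nonnegative spectrum, so that
$\tmix\le\lceil\ln(4/\pi_-)/\mathrm{gap}\rceil$ \cite[Theorem~12.4]{LP17}. By a
union bound, $\max|H|\le5N/4$ with probability tending to one, and then
$\tmix\le e^{3\beta N}$ for fixed $\beta>0$ and large $N$. At
$\beta=2C(\ln p)/p$ this rate tends to zero as $p\to\infty$.
\end{rem}

\section{Proof}

Hamming balls around deep configurations serve as bottlenecks in
\cite{S25,KW26}, and the use of two disjoint balls of radius of order $N/p$
is taken from \cite{KW26}. We produce the balls by quiet planting
\cite{AC08,KZ09}. This method has been used to follow states in temperature
\cite{ZK10}, to bound conductances in the Potts model \cite{CGGRSV22}, and to
prove shattering \cite{AMS25,Al26}. The closest instance is
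\cite[Theorem~3.1]{Al26}, where one configuration is planted in order to find
an energy barrier around a typical Gibbs sample. Lemma~\ref{lem:quiet} is
known from spiked tensor models. Its second moment computation is that of
Montanari, Reichman and Zeitouni \cite{MRZ14}; see \cite{PWB16,C17} for Ising
spikes and \cite{CHL18} for several spikes. We include a full proof. Our
contribution is the observation that planting two wells, at a depth unrelated
to $\beta$, replaces the entire landscape analysis of \cite{KW26}.

\subsection{Deterministic bottleneck bound}\label{sec:det}

Given an integer radius $1\le k\le N$, let
$B(\bu)\coloneqq\{\bsig\mid d(\bsig,\bu)\le k\}$ and
$S(\bu)\coloneqq\{\bsig\mid d(\bsig,\bu)=k\}$.

\begin{defn}
A Hamiltonian $H$ has \emph{two wells of radius $k$ and barrier $\Delta$} if
there are $\bu,\bv$ with $d(\bu,\bv)>2k$ such that
\[
H(\btau)-H(\bw)\ge\Delta\qquad
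\text{for all } \bw\in\{\bu,\bv\} \text{ and } \btau\in S(\bw).
\]
\end{defn}

\begin{lemma}\label{lem:bottle}
If $H$ has two wells of radius $k$ and barrier $\Delta$, then every
single-spin chain at any $\beta>0$ satisfies
$4\,\tmix\ge\binom Nk^{-1}e^{\beta\Delta}$.
\end{lemma}

\begin{proof}
The balls $B(\bu)$ and $B(\bv)$ are disjoint, so we may assume
$\pi(B(\bu))\le1/2$. Started at $\bu$, the chain is therefore outside
$B(\bu)$ at time $\tmix$ with probability at least $1/4$. By \eqref{eq:walk},
it must then have visited $S(\bu)$ at an earlier time. Stationarity gives
$\pi(\bu)P^t(\bu,S(\bu))\le\pi(S(\bu))$ for all $t$, and hence
\[
\frac14\le\sum_{t=0}^{\tmix-1}P^t(\bu,S(\bu))
\le\tmix\,\frac{\pi(S(\bu))}{\pi(\bu)}
\le\tmix\binom Nk e^{-\beta\Delta}. \qedhere
\]
\end{proof}

\subsection{Probabilistic bounds}

Let $\bu,\bv$ be uniform on $\{-1,1\}^N$, with $g,\bu,\bv$ independent. Their
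overlap $R\coloneqq R(\bu,\bv)$ is an average of $N$ independent signs, so
Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
\PP\bigl(\sqrt N|R|>y\bigr)\le2e^{-y^2/2},\qquad y\ge0 .
\end{equation}
We define the planted disorder by
$\widetilde g\coloneqq g+\frac12s(\bu)+\frac12s(\bv)$. By \eqref{eq:cov}, the
corresponding Hamiltonian is
\begin{equation}\label{eq:planted}
\widetilde H(\bsig)\coloneqq-\langle\widetilde g,s(\bsig)\rangle
=H(\bsig)+V(\bsig),\qquad
V(\bsig)\coloneqq-\frac N2\bigl(R(\bsig,\bu)^p+R(\bsig,\bv)^p\bigr).
\end{equation}
The first lemma says that the planting cannot be detected. For random vectors,
$\dTV$ refers to their laws.

\begin{lemma}\label{lem:quiet}
For $p\ge3$, one has $\dTV(\widetilde g,g)=O(N^{-1/4})$.
\end{lemma}

\begin{proof}
The law of $g+\frac12s(\bu)$ has the density
$L(x)\coloneqq\E_{\bu}\exp\bigl(\frac12\langle x,s(\bu)\rangle-\frac N8\bigr)$
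with respect to the law of $g$. Integrating over $g$ and using \eqref{eq:cov},
we get $\E L(g)^2=\E e^{NR^p/4}\le\E e^{N|R|^3/4}$. Put
$Y\coloneqq\sqrt N|R|$, so that $N|R|^3=Y^3/\sqrt N\le Y^2$. From
$e^t\le1+te^t$ we obtain
\begin{equation}\label{eq:second}
\E e^{N|R|^3/4}\le1+\frac{\E\bigl[Y^3e^{Y^2/4}\bigr]}{4\sqrt N}
=1+O(N^{-1/2}),
\end{equation}
since the last expectation is bounded uniformly in $N$ by
\eqref{eq:hoeffding}. As $\E L(g)=1$, the Cauchy--Schwarz inequality yields
\[
\delta\coloneqq\dTV\bigl(g+\tfrac12s(\bu),g\bigr)=\tfrac12\E|L(g)-1|
=O(N^{-1/4}).
\]
Adding the independent vector $\frac12s(\bv)$ to both arguments cannot
increase the distance. Hence
\[
\dTV(\widetilde g,g)\le\dTV\bigl(\widetilde g,g+\tfrac12s(\bv)\bigr)
+\dTV\bigl(g+\tfrac12s(\bv),g\bigr)\le2\delta. \qedhere
\]
\end{proof}

The second lemma says that the noise does not destroy the planted wells. We
choose $k\coloneqq\lceil N/p\rceil$, for which
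\begin{equation}\label{eq:binom}
\binom Nk\le\Bigl(\frac{eN}{k}\Bigr)^k\le ep\,e^{\kappa N},\qquad
\kappa\coloneqq\frac{1+\ln p}{p}.
\end{equation}

\begin{lemma}\label{lem:wells}
For $p\ge800$, the Hamiltonian $\widetilde H$ has two wells of radius $k$ and
barrier $N/5$, except with a probability exponentially small in $N$.
\end{lemma}

\begin{proof}
Let $N$ be so large that $k\le N/8$. By \eqref{eq:hoeffding}, we have
$|R|\le1/4$ except with probability $2e^{-N/32}$. Fix such $\bu,\bv$; then
$d(\bu,\bv)\ge3N/8>2k$. For $\btau\in S(\bu)$ we have
$0\le R(\btau,\bu)\le1-2/p$ and $|R(\btau,\bv)|\le|R|+2k/N\le1/2$. Therefore
\begin{equation}\label{eq:rise}
V(\btau)-V(\bu)\ge\frac N2\bigl(1-e^{-2}-2\cdot2^{-p}\bigr)\ge\frac{2N}5 .
\end{equation}
The difference $H(\btau)-H(\bu)$ is a centered Gaussian with variance
$2N(1-R(\btau,\bu)^p)\le2N$. By a union bound and \eqref{eq:binom},
\begin{equation}\label{eq:noise}
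\PP\Bigl(\min_{\btau\in S(\bu)}H(\btau)-H(\bu)<-\frac N5\Bigr)
\le\binom Nk e^{-N/100}\le ep\,e^{(\kappa-1/100)N}.
\end{equation}
This is exponentially small, because $\kappa$ decreases in $p$ and
$\ln800<7$, so that $\kappa<1/100$. The same bounds hold around $\bv$, and the
claim follows from $\widetilde H=H+V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

\begin{proof}
Having two wells of radius $k$ and barrier $N/5$ is a property of the disorder
alone. By Lemmas~\ref{lem:quiet} and~\ref{lem:wells}, the original Hamiltonian
$H$ has this property with probability $1-O(N^{-1/4})$. On that event,
Lemma~\ref{lem:bottle} and \eqref{eq:binom} give
\[
\tmix\ge\frac{e^{(\beta/5-\kappa)N}}{4ep}
\]
for all $\beta>0$ and all single-spin chains. If $\beta>12(\ln p)/p$, then
$\beta/10-\kappa>(\ln p-5)/(5p)>0$. This proves \eqref{eq:main} for all $N$
above a threshold that depends only on $p$.
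\end{proof}

\noindent
\textbf{On the value of $C$.}
Deeper and narrower wells give the asymptotic constant of \cite{KW26}. The only
additional ingredient is a truncation of the second moment, a standard device
for this model \cite{T00}.

\begin{prop}\label{prop:sharp}
For every $C>1/(2\beta_c)$ there are $c'>0$ and $p_0$ such that the following
holds for each $p\ge p_0$. With probability tending to one, every single-spin
chain at every $\beta>C(\ln p)/p$ satisfies $\tmix\ge e^{c'\beta N}$.
\end{prop}

\begin{proof}
Since $(1-e^{-2a})/a\to2$ as $a\to0$, we can fix $a\in(0,1)$,
$b\in(0,\beta_c)$ and $\varepsilon,\theta>0$ with
\[
D\coloneqq b(1-e^{-2a})-2\varepsilon>\theta>a/C .
\]
We now take $\widetilde g\coloneqq g+b\,s(\bu)+b\,s(\bv)$ and
$k\coloneqq\lceil aN/p\rceil$. Then $\binom Nk=O(e^{\kappa N})$ with
$\kappa\coloneqq(a/p)\ln(ep/a)$.

The bound \eqref{eq:rise} becomes $bN(1-e^{-2a}-2^{1-p})$. With $\varepsilon N$
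in place of $N/5$, the bound \eqref{eq:noise} becomes
$O(e^{(\kappa-\varepsilon^2/4)N})$. For large $p$, the planted Hamiltonian thus
has two wells of barrier $DN$ with probability tending to one. For large $p$ we
also have $\kappa\le\theta C(\ln p)/p<\theta\beta$. Lemma~\ref{lem:bottle}
therefore proves the claim with $c'=(D-\theta)/2$, provided that
$\dTV(\widetilde g,g)\to0$.

As in Lemma~\ref{lem:quiet}, it suffices to show $\E|L-1|\to0$, where
$L\coloneqq\E_{\bu}\ell_{\bu}$ and
$\ell_{\bu}\coloneqq\exp(b\langle g,s(\bu)\rangle-b^2N/2)$. Let $\gamma$ be the
binary entropy function. Since $b^2/2<\ln2$, there are $\eta>0$ and
$q\in(0,1)$ with
\begin{equation}\label{eq:choice}
b^2/2+b\eta+\gamma\bigl((1-q)/2\bigr)<\ln2 .
\end{equation}
Let $p$ be so large that $b^2q^{p-3}\le1/4$, and set
\[
L_1\coloneqq\E_{\bu}\bigl[\ell_{\bu}\,
\mathbf 1\{\langle g,s(\bu)\rangle\le(b+\eta)N\}\bigr]\le L .
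\]
Under the Gaussian measure tilted by $\ell_{\bu}$, the variable
$\langle g,s(\bu)\rangle$ has mean $bN$ and variance $N$. Hence $\E L_1\to1$.
We write $\E L_1^2$ as an average over $\bu,\bv$. If $|R|\le q$, we drop both
indicators and use $\E_g[\ell_{\bu}\ell_{\bv}]=e^{b^2NR^p}\le e^{N|R|^3/4}$.
If $|R|>q$, we bound one factor by $e^{N(b^2/2+b\eta)}$ and integrate the
other. With the binomial tail bound
$\PP(|R|>q)\le2^{1-N}e^{N\gamma((1-q)/2)}$, this gives
\[
\E L_1^2\le\E e^{N|R|^3/4}+e^{N(b^2/2+b\eta)}\,\PP(|R|>q)=1+o(1)
\]
by \eqref{eq:second} and \eqref{eq:choice}. Thus $\E(L_1-1)^2\to0$, and
$\E|L-1|\le(1-\E L_1)+\E|L_1-1|\to0$.
\end{proof}

\end{document}
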